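\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Planar shocks for relaxed CNS: a short proof]{A short proof of the stability of planar viscous shock waves for the three-dimensional relaxed compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan and Hu showed that weak planar shock waves of the compressible Navier-Stokes equations with a Maxwell-type stress law on $\R\times\T^2$ are asymptotically stable up to a shift, with bounds uniform in the relaxation time. We give a short proof of this theorem, valid for any smooth pressure with $p'(v)<0<p''(v)$. First, we estimate a weighted relative entropy of the Euler equations, which does not contain the stress. With a shift driven by the velocity alone, this step amounts to the sign of one quadratic form with constant coefficients. We then show that the relaxed stress does the same work as the Newtonian stress, up to terms controlled by the differentiated equations. A single absorption closes the estimates. The relaxation limit follows by compactness.
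\end{abstract}
\maketitle

\section{Introduction}
An isentropic fluid with density $\rho>0$, velocity $u=(u_1,u_2,u_3)^T$, pressure $p$ and stress tensor $\Pi$ obeys
\begin{equation}\label{cons}
\begin{cases}
\partial_t\rho+\ddiv(\rho u)=0,\\
\partial_t(\rho u)+\ddiv(\rho u\otimes u)+\nabla p=\ddiv\Pi .
\end{cases}
\end{equation}
We take $x\in\Omega=\R\times\T^2$ with $\T^2=(\R/\mathbb Z)^2$. The pressure is a smooth function of the specific volume $v=1/\rho$ with $p'(v)<0<p''(v)$. The $\gamma$-law $p(v)=v^{-\gamma}$ is the main example.

Given viscosities $\mu,\lambda>0$, define for a $3\times3$ matrix $A$
\[
SA=\mu\Big(A+A^T-\frac23(\tr A)\mathrm I_3\Big)+\lambda(\tr A)\mathrm I_3 .
\]
Newton's law $\Pi=S\nabla u$ turns \eqref{cons} into the classical Navier-Stokes equations. In the models that go back to Maxwell \cite{MAX}, the stress approaches this value over a relaxation time $\tau>0$. We use the Galilean invariant form of Yong's model \cite{YONG,FRE}, in which $\Pi=\Pi_1+\Pi_2\mathrm I_3$ and, with $D_t=\partial_t+u\cdot\nabla$,
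\begin{equation}\label{maxwell}
\begin{cases}
\tau\rho D_t\Pi_1+\Pi_1=\mu\big(\nabla u+(\nabla u)^T-\frac23\ddiv u\,\mathrm I_3\big),\\
\tau\rho D_t\Pi_2+\Pi_2=\lambda\ddiv u .
\end{cases}
\end{equation}
We prescribe
\begin{equation}\label{data}
(v,u,\Pi_1,\Pi_2)(0,x)=(v_0,u_0,\Pi_{10},\Pi_{20})(x)\to(v_\pm,u_\pm,0,0)\qquad(x_1\to\pm\infty),
\end{equation}
with $\Pi_{10}$ symmetric and traceless and $u_\pm=(u_{1\pm},0,0)^T$. The end states form a 2-shock of the Euler equations with speed $\sigma$. In terms of $v$, the Rankine-Hugoniot and Lax conditions read
\begin{equation}\label{RH}
\delta:=v_+-v_->0,\qquad \sigma-u_{1\pm}=\sigma_*v_\pm,\qquad
\sigma_*=\sqrt{\frac{p(v_-)-p(v_+)}{\delta}} .
\end{equation}

For $\tau=0$, energy proofs of shock stability for systems began with Matsumura and Nishihara \cite{MN} and Goodman \cite{GD}, who used anti-derivatives of zero-mass perturbations. The method of $a$-contraction with shifts works with the perturbation itself. It was developed for Navier-Stokes shocks by Kang and Vasseur \cite{KV}, applied to large-time behavior by Kang, Vasseur and Wang \cite{KVW1}, and extended to planar shocks on $\R\times\T^2$ by Wang and Wang \cite{WW}. These three papers use an effective velocity, whereas \cite{KVW2,HKL} work in the original variables. Kwon, Meng and Vasseur \cite{KMV} recently gave a streamlined account for systems with a positive definite viscosity matrix.

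For $\tau>0$ the system is hyperbolic, and its entropy dissipation contains no derivatives. One-dimensional shocks were studied in \cite{HW,GH1}, and a scalar model with Cattaneo's law in \cite{HS}. The three-dimensional stability theorem is due to Guan and Hu \cite{GH}, and we know of no other proof. They include the stress in the relative entropy and apply a weighted Poincar\'e inequality to the pressure perturbation. The pressure gradient that this requires is bounded through the velocity gradient, the velocity gradient through the stress, and the stress through the entropy estimate again. Numerical constants must be followed around this whole loop.

Our aim is a simpler proof of their theorem. The trace and the antisymmetric part of $\Pi_1$ solve homogeneous transport equations, so they remain zero. Hence $\Pi$ determines $\Pi_1$ and $\Pi_2$, we have $|\Pi|^2=|\Pi_1|^2+3\Pi_2^2$, and \eqref{cons}--\eqref{maxwell} is equivalent to the following system for $U=(v,u,\Pi)$, with $\Pi$ symmetric:
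\begin{equation}\label{sys}
\begin{cases}
D_tv=v\ddiv u,\\
D_tu+v\nabla p(v)=v\ddiv\Pi,\\
\tau D_t\Pi+v(\Pi-S\nabla u)=0 .
\end{cases}
\end{equation}

Let $(\Phi,\Psi,Q)$ be the perturbation of $(v,u,\Pi)$. The simplification has three sources.
\begin{enumerate}
\item We leave the stress out of the relative entropy, so that the stress equation is not used in the weighted estimate. The shift moves at a speed proportional to the mean of $\Psi_1$ across the shock layer. The leading terms then form one explicit quadratic form, and the work $\int Q:\nabla\Psi$ of the stress only has to pay for $\frac34\int S\nabla\Psi:\nabla\Psi$ (Lemma \ref{entropy}).
\item After integration in time, $\int Q:\nabla\Psi$ \emph{equals} $\int S\nabla\Psi:\nabla\Psi$, up to terms with a factor that is small or is controlled by the differentiated equations (Lemma \ref{diss}). This identity replaces the loop described above. It is proved on a system with constant coefficients.
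\item All errors are bounded by one quantity, which is absorbed once at the end. No combination of estimates with tuned coefficients is needed.
\end{enumerate}

The underlying tools are known. The combination of a weight, a shift and a weighted Poincar\'e inequality comes from \cite{KV,KVW1}, and from \cite{WW} on $\R\times\T^2$. The inequality is applied to the velocity in \cite{KVW2,HKL}. Weights whose variation is a large fixed multiple of $\delta$ appear in \cite{GKV,KMV}. Lemma \ref{high} is the usual estimate for symmetric hyperbolic systems, and the cross terms of Lemma \ref{diss} are of Shizuta-Kawashima type \cite{SK}; both have counterparts in \cite{GH}. Apart from classical local existence and textbook analysis, everything we use is proved below.

Let $U^s=(v^s,u^s,\Pi^s)$ be the shock profile of Lemma \ref{profile}, centered by $v^s(0)=(v_-+v_+)/2$, and let $\Pi_0=\Pi_{10}+\Pi_{20}\mathrm I_3$.

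\begin{theorem}\label{main}
There are $\delta_0,\varepsilon_0,C_0>0$, depending only on $p,\mu,\lambda$ and $v_-$, with the following property. Let $0<\tau\le1$, let \eqref{RH} hold with $\delta\le\delta_0$, and suppose that
\begin{equation}\label{small}
\sum_\pm\|(v_0-v_\pm,u_0-u_\pm)\|_{L^2(\R_\pm\times\T^2)}+\|\nabla(v_0,u_0)\|_{H^2}
+\sqrt\tau\|(\Pi_{10},\Pi_{20})\|_{H^3}<\varepsilon_0 .
\end{equation}
Then \eqref{sys}, \eqref{data} has a unique global solution $U\in C^1([0,\infty)\times\Omega)$, and there is a shift $X\in C^1([0,\infty))$ such that
\begin{equation}\label{pert}
(\Phi,\Psi,Q)(t,x):=U(t,x)-U^s(x_1-\sigma t-X(t))
\end{equation}
belongs to $C([0,\infty);H^3)$ and satisfies
\begin{equation}\label{uniform}
\begin{aligned}
\sup_{t\ge0}\|(\Phi,\Psi,\sqrt\tau Q)\|_{H^3}^2
&+\int_0^\infty\big(\|\nabla(\Phi,\Psi)\|_{H^2}^2+\|Q\|_{H^3}^2\big)\dif t\\
&\le C_0\|(v_0-v^s,u_0-u^s,\sqrt\tau(\Pi_0-\Pi^s))\|_{H^3}^2 .
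\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{decay}
\lim_{t\to\infty}\|(\Phi,\Psi,\sqrt\tau Q)(t)\|_{L^\infty}=0,\qquad\lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{GH}, which is stated for the $\gamma$-law and under a condition on $\tau$ that includes $\tau\le1$. Note that $\varepsilon_0$ and $C_0$ depend on neither $\tau$ nor $\delta$. As in \cite{GH}, the uniform bound gives the relaxation limit.

\begin{theorem}\label{limit}
Let $\tau_n\to0$, and let $U^n$ be solutions given by Theorem \ref{main} with the same end states and the same $(v_0,u_0)$. Along a subsequence, $(\Phi^n,\Psi^n)$ converges weakly-$*$ in $L^\infty(0,\infty;H^3)$ and $Q^n$ converges weakly in $L^2(0,\infty;H^3)$. Furthermore, $(v^n,u^n)\to(v^0,u^0)$ locally uniformly and $\Pi^n\rightharpoonup S\nabla u^0$ in $L^2_{\rm loc}$, where $(v^0,u^0)$ solves the classical Navier-Stokes equations with data $(v_0,u_0)$.
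\end{theorem}

Section 2 constructs the profile and the shift. Section 3 deduces Theorem \ref{main} from an a priori estimate, which is proved in Section 4. Section 5 treats the relaxation limit.

\medskip
\textbf{Notations:} $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\Omega)$, and an integral without a domain is over $\Omega$. We write $A:B=\sum A_{ij}B_{ij}$, $f_\alpha=\partial_x^\alpha f$, and $\bar f(x_1)$ for the mean of $f$ over $\T^2$. The constants in $C$ and $O(\cdot)$ depend only on $p,\mu,\lambda,v_-$.

\section{Preliminaries}
A Galilean transformation makes $u_-=0$. The substitution $U(t,x)=v_-\tilde U(v_-t,x)$, $\tilde p(s)=p(v_-s)/v_-$ preserves \eqref{sys} and the values of $\tau,\mu,\lambda$. We may therefore assume
\[
v_-=1,\quad u_-=0,\qquad\text{and we set}\qquad
c=\sqrt{-p'(1)},\quad\beta=\frac{p''(1)}{2c},\quad\nu=\frac{4\mu}3+\lambda .
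\]
Then $\sigma_*=c+O(\delta)$.

On symmetric matrices $S$ is self-adjoint, with eigenvalues $2\mu$ and $3\lambda$. Let $S^{-1}$ be its inverse there, so that $S^{-1}Q:SA=Q:A$ for symmetric $Q$ and arbitrary $A$. For $\Psi\in H^1(\Omega;\R^3)$, integration by parts and Jensen's inequality on $\T^2$ give
\begin{equation}\label{korn}
\langle S\nabla\Psi,\nabla\Psi\rangle=\mu\|\nabla\Psi\|^2+\Big(\frac\mu3+\lambda\Big)\|\ddiv\Psi\|^2\ge\nu\|\partial_1\bar\Psi_1\|^2,
\end{equation}
because $\partial_1\Psi_1$ and $\ddiv\Psi$ both have mean $\partial_1\bar\Psi_1$.

\subsection{Planar viscous shock wave}
We look for a solution $U^s(\xi)$, $\xi=x_1-\sigma t$, with $u^s=(u_1^s,0,0)^T$ and limits $(v_\pm,u_\pm,0)$. Conservation of mass gives
\begin{equation}\label{flux}
u_1^s-\sigma=-\sigma_*v^s,
\end{equation}
and \eqref{sys} becomes
\begin{equation}\label{tw}
-\sigma_*v^s_\xi=\ddiv u^s,\qquad
-\sigma_*u^s_\xi+\nabla p(v^s)=\ddiv\Pi^s,\qquad
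-\tau\sigma_*\Pi^s_\xi+\Pi^s=S\nabla u^s .
\end{equation}

\begin{lemma}\label{profile}
For $\delta$ small and all $\tau\in[0,1]$, there is a unique such profile with $v^s(0)=1+\delta/2$. It satisfies
\begin{gather}
v^s_\xi=(1+O(\delta))\frac\beta\nu(v^s-v_-)(v_+-v^s),\qquad0<v^s_\xi\le C\delta^2,\qquad\int_\R v^s_\xi\dif\xi=\delta,\label{logistic}\\
|\Pi^s|\le Cv^s_\xi,\qquad|\partial_\xi^kU^s|\le C_kv^s_\xi\quad(k\ge1),\qquad
\|(v^s-v_\pm,u^s-u_\pm)\|_{L^2(\R_\pm)}^2\le C\delta .\label{bounds}
\end{gather}
\end{lemma}
\begin{proof}
Let $h(v)=p(v_-)-p(v)-\sigma_*^2(v-v_-)$. The first component of the second equation in \eqref{tw} integrates to $\Pi^s_{11}=-h(v^s)$. The $(1,1)$ entry of the third equation then reads
\begin{equation}\label{ode}
\sigma_*\big(\nu+\tau h'(v^s)\big)v^s_\xi=h(v^s).
\end{equation}
Since $h(v_\pm)=0$ and $h''=-p''$, on $[v_-,v_+]$ we have
\[
h'(v)=O(\delta),\qquad h(v)=\big(\tfrac12p''(1)+O(\delta)\big)(v-v_-)(v_+-v).
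\]
So \eqref{ode} has a unique solution with the given value at $0$. It increases from $v_-$ to $v_+$ and satisfies \eqref{logistic}. The third equation in \eqref{tw} is linear in $\Pi^s$, and its only bounded solution is $\Pi^s=-\nu^{-1}h(v^s)S(e_1\otimes e_1)$. This matrix is diagonal, so the remaining components of the second equation hold.

Both $U^s$ and $v^s_\xi$ are smooth functions of $v^s$, with derivatives bounded uniformly in $\delta$ and $\tau$. Together with \eqref{ode}, this gives the first two bounds in \eqref{bounds}. On $\R_\pm$ we have $|v^s-v_\pm|^2\le(v^s-v_-)(v_+-v^s)\le Cv^s_\xi$, which with \eqref{flux} gives the third.
\end{proof}

\subsection{Construction of shift}
From now on, $U^s$ and its derivatives are evaluated at $\xi=x_1-\sigma t-X(t)$, where
\begin{equation}\label{shift}
\dot X=\frac\beta c\,\omega,\qquad X(0)=0,\qquad\omega(t):=\frac1\delta\int v^s_\xi\,(u_1-u_1^s)\dif x .
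\end{equation}
Suppose that $u\in C([0,T];L^\infty)$. The integral $\int v^s_\xi u^s_1\dif x$ is a constant, and $v^s_\xi,v^s_{\xi\xi}\in L^1$. Hence the right-hand side of the equation is continuous in $(t,X)$ and globally Lipschitz in $X$, and there is a unique solution $X\in C^1([0,T])$. With the notation \eqref{pert}, $\omega$ is the mean of $\Psi_1$ for the probability measure $\delta^{-1}v^s_\xi\dif x$. In particular,
\begin{equation}\label{speed}
|\omega|+|\dot X|\le C\|\Psi\|_{L^\infty}.
\end{equation}

\section{Local solution and a priori estimates}
Applying $-\rho p'(v)$, $\rho$ and $\rho S^{-1}$ to the three equations of \eqref{sys} makes the system symmetric hyperbolic for $v>0$. The classical local theory (\cite{KATO}, \cite[Chapter 2]{MAJDA}), applied to $U-U^s(x_1-\sigma t)$ with $x_2,x_3$ periodic, gives the following. We use it only for fixed $\tau$.

\begin{theorem}\label{local}
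Let $\tau>0$, $U_0-U^s\in H^3$ and $\inf v_0>0$. Then \eqref{sys} has a unique maximal solution with data $U_0$ such that $v>0$ and
\[
U-U^s(x_1-\sigma t)\in C([0,T_*);H^3)\cap C^1([0,T_*);H^2).
\]
If $T_*<\infty$, then $\|U-U^s(x_1-\sigma t)\|_{H^3}+\|1/v\|_{L^\infty}$ is unbounded on $[0,T_*)$.
\end{theorem}

For this solution, define $X$ by \eqref{shift} and $(\Phi,\Psi,Q)$ by \eqref{pert}. By \eqref{bounds}, the perturbation also lies in $C([0,T_*);H^3)\cap C^1([0,T_*);H^2)$. Set
\begin{gather*}
E(t)=\|(\Phi,\Psi,\sqrt\tau Q)\|_{H^3}^2,\qquad
G(t)=\int v^s_\xi\big(\Phi^2+|\Psi|^2+\omega^2\big)\dif x,\\
\cD(t)=G(t)+\|\nabla(\Phi,\Psi)\|_{H^2}^2+\|Q\|_{H^3}^2 .
\end{gather*}

\begin{prop}\label{apriori}
There are $\varepsilon_1>0$ and $C_0\ge1$, independent of $\tau\in(0,1]$, $\delta$ and $T<T_*$, such that if
\begin{equation}\label{eps}
\varepsilon:=\delta+\sup_{[0,T]}\sqrt E\le\varepsilon_1,
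\end{equation}
then $\frac12\le v\le2$ on $[0,T]\times\Omega$ and
\begin{gather}
\sup_{[0,T]}E+\int_0^T\cD\dif t\le C_0E(0),\label{est}\\
\|(\partial_t\Phi,\partial_t\Psi,\tau\partial_tQ)\|_{H^2}^2\le C\cD\qquad\text{on }[0,T].\label{time}
\end{gather}
\end{prop}

We postpone the proof to Section 4.

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{small} and Lemma \ref{profile}, $\sqrt{E(0)}\le C(\varepsilon_0+\sqrt{\delta_0})$. Choose $\varepsilon_0$ and $\delta_0$ so small that this forces $v_0\ge\frac12$ and $\delta_0+\sqrt{C_0E(0)}\le\varepsilon_1/2$. Then \eqref{est} improves \eqref{eps} to $\varepsilon\le\varepsilon_1/2$. Since $E$ is continuous, \eqref{eps} and \eqref{est} hold for all $T<T_*$. By \eqref{speed},
\[
\|U-U^s(x_1-\sigma t)\|_{H^3}\le\sqrt{E(t)/\tau}+C|X(t)|\le C(\tau^{-1/2}+t).
\]
As $v\ge\frac12$, Theorem \ref{local} gives $T_*=\infty$. This proves \eqref{uniform}, and $U$ is $C^1$ by Sobolev embedding.

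Next let $y(t)=\|\nabla(\Phi,\Psi,\sqrt\tau Q)\|^2$. By \eqref{time}, $y+|y'|\le C\cD\in L^1(0,\infty)$, so $y(t)\to0$. For $f\in H^3$, the one-dimensional Sobolev inequality, the Poincar\'e inequality on $\T^2$ and interpolation give
\[
\|\bar f\|_{L^\infty}^2\le2\|f\|\|\nabla f\|,\qquad
\|f-\bar f\|_{L^\infty}^2\le C\|f-\bar f\|_{H^2}^2\le C\|\nabla f\|_{H^1}^2\le C\|\nabla f\|\|f\|_{H^3}.
\]
Thus $\|(\Phi,\Psi,\sqrt\tau Q)\|_{L^\infty}^2\le C\sqrt{yE}\to0$. With \eqref{speed}, this proves \eqref{decay}.
\end{proof}

\section{Proof of Proposition \ref{apriori}}
Assume \eqref{eps} with $\varepsilon_1\le1$ small. Sobolev embedding and \eqref{speed} give $|\Phi|+|\Psi|+|\omega|\le C\varepsilon$, and in particular $\frac12\le v\le2$. By \eqref{flux},
\begin{equation}\label{Dxi}
D_t\xi=u_1-\sigma-\dot X=g-\sigma_*v,\qquad\text{where}\quad g:=\Psi_1+\sigma_*\Phi-\dot X .
\end{equation}
Thus $D_tU^s=(g-\sigma_*v)U^s_\xi$. Put $P=p(v)-p(v^s)$. Subtracting $v$ times \eqref{tw} from \eqref{sys}, we obtain
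\begin{equation}\label{P}
\begin{cases}
D_t\Phi-v\ddiv\Psi=-gv^s_\xi,\\
D_t\Psi+v\nabla P-v\ddiv Q=-gu^s_\xi,\\
\tau D_tQ+v(Q-S\nabla\Psi)=-\tau g\Pi^s_\xi .
\end{cases}
\end{equation}
We will use the transport formula $\ddt\int\rho f\dif x=\int\rho D_tf\dif x$, and the following form of the weighted Poincar\'e inequality of \cite{KV,WW}.

\begin{lemma}\label{poincare}
We have $\displaystyle\ \beta\int v^s_\xi(\Psi_1-\omega)^2\dif x\le\Big(\frac12+C\delta\Big)\langle S\nabla\Psi,\nabla\Psi\rangle$.
\end{lemma}
\begin{proof}
Write $\bar\Psi_1=f(v^s)$, so that $\omega$ is the mean of $f$ over $(v_-,v_+)$. The standard double integral formula for the variance and the Cauchy-Schwarz inequality give
\begin{align*}
\int_{v_-}^{v_+}(f-\omega)^2\dif s
&=\frac1\delta\iint_{s_1<s_2}\big(f(s_2)-f(s_1)\big)^2\dif s_1\dif s_2\\
&\le\frac1\delta\iint_{s_1<s_2}(s_2-s_1)\int_{s_1}^{s_2}f'(s)^2\dif s\dif s_1\dif s_2
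=\frac12\int_{v_-}^{v_+}(s-v_-)(v_+-s)f'(s)^2\dif s .
\end{align*}
Substituting $s=v^s$ and using \eqref{logistic}, we get
\[
\beta\int v^s_\xi(\bar\Psi_1-\omega)^2\dif x\le\Big(\frac12+C\delta\Big)\nu\|\partial_1\bar\Psi_1\|^2 .
\]
The Poincar\'e inequality on $\T^2$ gives $\beta\int v^s_\xi(\Psi_1-\bar\Psi_1)^2\dif x\le C\delta^2\|\nabla\Psi\|^2$. The two left-hand sides add up to $\beta\int v^s_\xi(\Psi_1-\omega)^2\dif x$, and \eqref{korn} finishes the proof.
\end{proof}

\subsection{Estimates for weighted relative entropy}
The relative entropy of the Euler equations and the weight are
\[
\eta=\int_{v^s}^v\big(p(v^s)-p(s)\big)\dif s+\frac{|\Psi|^2}2,\qquad a=1+K(v^s-1).
\]

\begin{lemma}\label{entropy}
There are $K,\kappa>0$, depending only on $c$ and $\beta$, such that
\begin{equation}\label{ent}
\ddt\int a\rho\eta\dif x+\kappa G+\langle Q,\nabla\Psi\rangle\le\frac34\langle S\nabla\Psi,\nabla\Psi\rangle+C\varepsilon\cD .
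\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives $D_t\eta=-PD_tv+p'(v^s)\Phi D_tv^s+\Psi\cdot D_t\Psi$. We insert
\[
\rho D_tv=\ddiv\Psi-\sigma_*v^s_\xi,\qquad\rho D_tv^s=(\rho g-\sigma_*)v^s_\xi,
\]
and the second equation of \eqref{P}, in which $u^s_\xi=-\sigma_*v^s_\xi e_1$. The result is
\[
\rho D_t\eta=-\ddiv(P\Psi)+\Psi\cdot\ddiv Q
+v^s_\xi\Big[\sigma_*\big(P-p'(v^s)\Phi\big)+\rho g\big(\sigma_*\Psi_1+p'(v^s)\Phi\big)\Big].
\]
Since $\nabla a=Kv^s_\xi e_1$ and $\rho D_ta=K(\rho g-\sigma_*)v^s_\xi$, integration by parts yields
\begin{equation}\label{identity}
\ddt\int a\rho\eta\dif x+\int aQ:\nabla\Psi\dif x+K\int v^s_\xi(Q\Psi)_1\dif x=\int v^s_\xi B\dif x,
\end{equation}
where
\[
B=a\sigma_*\big(P-p'(v^s)\Phi\big)+a\rho g\big(\sigma_*\Psi_1+p'(v^s)\Phi\big)+K\big(P\Psi_1-\sigma_*\eta+\rho g\eta\big).
\]
The constants in the error terms below may depend on $K$, which will be fixed in terms of $c$ and $\beta$ alone. As $|a-1|\le K\delta$ and $\|v^s_\xi\Psi\|\le C\delta\sqrt G$, the two stress terms in \eqref{identity} add up to $\langle Q,\nabla\Psi\rangle+O(\delta\cD)$.

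We now expand $B$. Put $z=\Psi_1+c\Phi$ and $w=(\Phi,\Psi,\omega)$. We have $a,\rho=1+O(\varepsilon)$, and Taylor's formula and \eqref{shift} give
\begin{align*}
\sigma_*\big(P-p'(v^s)\Phi\big)&=\beta c^2\Phi^2+O(\varepsilon|w|^2)=\beta(\Psi_1-z)^2+O(\varepsilon|w|^2),\\
cg&=cz-\beta\omega+O(\varepsilon|w|),\\
\sigma_*\Psi_1+p'(v^s)\Phi&=c(2\Psi_1-z)+O(\varepsilon|w|),\\
P\Psi_1-\sigma_*\eta+\rho g\eta&=-c^2\Phi\Psi_1-\tfrac c2\big(c^2\Phi^2+|\Psi|^2\big)+O(\varepsilon|w|^2).
\end{align*}
Hence $B=B_0+O(\varepsilon|w|^2)$, with
\[
B_0=\beta(\Psi_1-z)^2+(cz-\beta\omega)(2\Psi_1-z)-\frac{Kc}2\big(z^2+\Psi_2^2+\Psi_3^2\big).
\]
Regard $B_0-\frac32\beta(\Psi_1-\omega)^2$ as a quadratic form in $w\in\R^5$. On the plane $z=\Psi_2=\Psi_3=0$ it equals
\[
\beta\Psi_1^2-2\beta\omega\Psi_1-\frac{3\beta}2(\Psi_1-\omega)^2=-\frac\beta2(\Psi_1-\omega)^2-\beta\omega^2,
\]
which is negative definite. By Young's inequality, the form is negative definite on all of $\R^5$ once $K$ is large in terms of $c$ and $\beta$. Fix such a $K$. Then, for some $\kappa>0$,
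\[
B\le\frac{3\beta}2(\Psi_1-\omega)^2-\kappa|w|^2+C\varepsilon|w|^2 .
\]
Since $G=\int v^s_\xi|w|^2\dif x$, inserting this in \eqref{identity} and applying Lemma \ref{poincare} gives \eqref{ent}.
\end{proof}

We take $\varepsilon_1\le1/K$. Then $1\le a\le2$, and $\int a\rho\eta\dif x$ is comparable to $\|(\Phi,\Psi)\|^2$.

\subsection{High-order energy estimates}
Leibniz' rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{calc}
\begin{aligned}
\|\partial^\alpha(bf)-b\,\partial^\alpha f\|&\le C\|\nabla b\|_{H^2}\|f\|_{H^2}&&(|\alpha|\le3),\\
\|bf\|_{H^k}&\le C\big(\|b\|_{L^\infty}+\|\nabla b\|_{H^2}\big)\|f\|_{H^k}&&(k=2,3).
\end{aligned}
\end{equation}
Each coefficient $b$ below is a fixed smooth function of $(v,v^s,u)$. For such a function, \eqref{eps}, Lemma \ref{profile} and the chain rule give
\begin{equation}\label{coef}
\|b-b(1,1,0)\|_{L^\infty}+\|\nabla b\|_{H^2}\le C\varepsilon .
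\end{equation}
We write \eqref{P} as
\begin{equation}\label{L}
\begin{cases}
D_t\Phi-v\ddiv\Psi=r_1,\\
D_t\Psi+vp'(v)\nabla\Phi-v\ddiv Q=r_2,\\
\tau D_tQ+v(Q-S\nabla\Psi)=r_3,
\end{cases}
\end{equation}
where $r_1=-gv^s_\xi$, $r_2=-gu^s_\xi-v(p'(v)-p'(v^s))v^s_\xi e_1$ and $r_3=-\tau g\Pi^s_\xi$. Up to a bounded constant, every term of $r=(r_1,r_2,r_3)$ is a product of a coefficient $b$, a component of $(\Phi,\Psi,\omega)$ and a component of $U^s_\xi$. By \eqref{calc}, \eqref{bounds} and $v^s_\xi\le C\delta^2$,
\begin{equation}\label{source}
\|r\|_{H^3}^2\le C\int(v^s_\xi)^2\Big(\omega^2+\sum_{|\alpha|\le3}|(\Phi_\alpha,\Psi_\alpha)|^2\Big)\dif x\le C\delta^2\cD .
\end{equation}

All remaining errors will be measured by the two finite numbers $N,N_1\ge0$ given by
\begin{equation}\label{N}
N^2=\sup_{[0,T]}E+\int_0^T\cD\dif t,\qquad N_1^2=E(0)+\varepsilon N^2 .
\end{equation}
Note that $N_1\le\sqrt2N$, so that $E(0)+\varepsilon N^2\le\sqrt2NN_1$. Our goal is $N^2\le CNN_1$.

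\begin{lemma}\label{high}
We have $\displaystyle\ \sup_{[0,T]}\|\nabla(\Phi,\Psi,\sqrt\tau Q)\|_{H^2}^2+\int_0^T\|\nabla Q\|_{H^2}^2\dif t\le CN_1^2$.
\end{lemma}
\begin{proof}
Let $1\le|\alpha|\le3$. By \eqref{calc}, \eqref{coef} and \eqref{source}, $(\Phi_\alpha,\Psi_\alpha,Q_\alpha)$ solves \eqref{L} with a right-hand side $r^\alpha$ such that $\|r^\alpha\|\le C\varepsilon\sqrt\cD$. The energy density
\[
e=\tfrac12\big(-p'(v)\Phi_\alpha^2+|\Psi_\alpha|^2+\tau S^{-1}Q_\alpha:Q_\alpha\big)
\]
therefore satisfies
\begin{align*}
\rho D_te+S^{-1}Q_\alpha:Q_\alpha
={}&\ddiv(Q_\alpha\Psi_\alpha)-p'(v)\ddiv(\Phi_\alpha\Psi_\alpha)-\tfrac12p''(v)\Phi_\alpha^2\ddiv u\\
&+\rho\big(-p'(v)\Phi_\alpha r_1^\alpha+\Psi_\alpha\cdot r_2^\alpha+S^{-1}Q_\alpha:r_3^\alpha\big).
\end{align*}
Integrate over $\Omega$, and integrate the second term on the right by parts. Since $\|\nabla(v,u)\|_{L^\infty}\le C\varepsilon$ and $\|(\Phi_\alpha,\Psi_\alpha,Q_\alpha)\|^2\le C\cD$, we get
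\[
\ddt\int\rho e\dif x+\langle S^{-1}Q_\alpha,Q_\alpha\rangle\le C\varepsilon\cD .
\]
For $|\alpha|=3$ the time-integrated inequality is justified by mollification and Friedrichs' lemma, the coefficients being Lipschitz. Integration in time and summation over $\alpha$ prove the lemma.
\end{proof}

\subsection{Dissipative estimates}
Freezing the coefficients of \eqref{L} at $(v,u)=(1,0)$ gives
\begin{equation}\label{F}
\partial_t\Phi-\ddiv\Psi=f_1,\qquad
\partial_t\Psi-c^2\nabla\Phi-\ddiv Q=f_2,\qquad
\tau\partial_tQ+Q-S\nabla\Psi=f_3,
\end{equation}
where
\begin{align*}
f_1&=r_1-u\cdot\nabla\Phi+(v-1)\ddiv\Psi,\\
f_2&=r_2-u\cdot\nabla\Psi-(vp'(v)+c^2)\nabla\Phi+(v-1)\ddiv Q,\\
f_3&=r_3-\tau u\cdot\nabla Q-(v-1)(Q-S\nabla\Psi).
\end{align*}
By \eqref{calc}, \eqref{coef} and \eqref{source},
\begin{equation}\label{f}
\|(f_1,f_2,f_3)\|_{H^2}\le C\varepsilon\sqrt\cD .
\end{equation}
In particular, \eqref{time} holds. The first identity in the next lemma compares the work of the relaxed and Newtonian stresses.

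\begin{lemma}\label{diss}
For $|\alpha|\le2$ and $0\le t\le T$,
\begin{align}
\int_0^t\langle S\nabla\Psi_\alpha,\nabla\Psi_\alpha\rangle\dif s&=\int_0^t\langle Q_\alpha,\nabla\Psi_\alpha\rangle\dif s+O(NN_1),\label{work}\\
c^2\int_0^t\|\nabla\Phi_\alpha\|^2\dif s&=\int_0^t\|\ddiv\Psi_\alpha\|^2\dif s+O(NN_1),\label{acoustic}\\
\tau\|Q(t)\|^2+\int_0^t\|Q\|^2\dif s&\le C\int_0^t\|\nabla\Psi\|^2\dif s+CNN_1 .\label{stress}
\end{align}
\end{lemma}
\begin{proof}
Apply $\partial^\alpha$ to \eqref{F}. Pair the third equation with $\nabla\Psi_\alpha$ and the second with $\nabla\Phi_\alpha$, integrate by parts, and use the first equation to replace $\partial_t\Phi_\alpha$. This gives
\begin{align*}
\langle S\nabla\Psi_\alpha-Q_\alpha,\nabla\Psi_\alpha\rangle
&=\ddt\langle\tau Q_\alpha,\nabla\Psi_\alpha\rangle+\tau\langle\ddiv Q_\alpha,\partial_t\Psi_\alpha\rangle-\langle\partial^\alpha f_3,\nabla\Psi_\alpha\rangle,\\
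c^2\|\nabla\Phi_\alpha\|^2-\|\ddiv\Psi_\alpha\|^2
&=\ddt\langle\Psi_\alpha,\nabla\Phi_\alpha\rangle-\langle\ddiv Q_\alpha,\nabla\Phi_\alpha\rangle\\
&\qquad+\langle\partial^\alpha f_1,\ddiv\Psi_\alpha\rangle-\langle\partial^\alpha f_2,\nabla\Phi_\alpha\rangle .
\end{align*}
By density, these computations are valid in $C([0,T];H^1)\cap C^1([0,T];L^2)$, which contains $(\Phi_\alpha,\Psi_\alpha,Q_\alpha)$. After integration over $(0,t)$, the right-hand sides contain three kinds of terms.
\begin{itemize}
\item The boundary terms are at most $C\sup_{[0,T]}\big(\sqrt E\,\|\nabla(\Phi,\Psi)\|_{H^2}\big)\le CNN_1$, by Lemma \ref{high} and $\tau\le\sqrt\tau$.
\item The terms with $\ddiv Q_\alpha$ are at most $C\int_0^T\|\nabla Q\|_{H^2}\sqrt\cD\dif s\le CNN_1$, by \eqref{time} and Lemma \ref{high}.
\item The terms with $f_1,f_2,f_3$ are at most $C\varepsilon N^2\le CNN_1$, by \eqref{f}.
\end{itemize}
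This proves \eqref{work} and \eqref{acoustic}. Pairing the third equation of \eqref{F} with $Q$ gives $\tau\ddt\|Q\|^2+\|Q\|^2\le\|S\nabla\Psi+f_3\|^2$, and \eqref{stress} follows.
\end{proof}

We can now prove \eqref{est}. Integrate \eqref{ent} over $(0,t)$ and use \eqref{work} with $\alpha=0$ to get
\[
\int a\rho\eta(t)\dif x+\kappa\int_0^tG\dif s+\frac14\int_0^t\langle S\nabla\Psi,\nabla\Psi\rangle\dif s\le CNN_1 .
\]
For $1\le|\alpha|\le2$, the right-hand side of \eqref{work} is $O(NN_1)$ by Lemma \ref{high} and the Cauchy-Schwarz inequality. In view of \eqref{korn}, we have shown that
\[
\sup_{[0,T]}\|(\Phi,\Psi)\|^2+\int_0^T\big(G+\|\nabla\Psi\|_{H^2}^2\big)\dif t\le CNN_1 .
\]
By \eqref{acoustic} and \eqref{stress}, the same bound holds for $\sup_{[0,T]}\tau\|Q\|^2+\int_0^T(\|\nabla\Phi\|_{H^2}^2+\|Q\|^2)\dif t$. Lemma \ref{high} covers the remaining terms of $N^2$. Hence $N^2\le C_1NN_1$, with $C_1$ independent of $\tau$, $\delta$, $\varepsilon$ and $T$, and so
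\[
N^2\le C_1^2N_1^2=C_1^2\big(E(0)+\varepsilon N^2\big).
\]
For $\varepsilon_1\le1/(2C_1^2)$ this gives $N^2\le2C_1^2E(0)$, and Proposition \ref{apriori} is proved.\qed

\section{Proof of Theorem \ref{limit}}
The weak limits of $(\Phi^n,\Psi^n)$ and $Q^n$ exist along a subsequence by \eqref{uniform}. By \eqref{est}, \eqref{time} and Sobolev embedding, $(\Phi^n,\Psi^n)$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, uniformly in $n$. By \eqref{speed}, the shifts $X^n$ are uniformly Lipschitz. The Arzel\`a-Ascoli theorem gives a further subsequence along which $(\Phi^n,\Psi^n)$ and $X^n$ converge locally uniformly. The profiles also converge locally uniformly, because the solution of \eqref{ode} depends continuously on $\tau\in[0,1]$.

It follows that $(v^n,u^n)\to(v^0,u^0)$ locally uniformly on $[0,\infty)\times\Omega$, with $\frac12\le v^0\le2$ and initial value $(v_0,u_0)$, and that $\Pi^n$ has a weak limit $\Pi^0$ in $L^2_{\rm loc}$. We can therefore pass to the limit, in the sense of distributions, in \eqref{cons} and in
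\[
\tau_n\Big(\partial_t(\rho^n\Pi^n)+\sum_{j=1}^3\partial_j(\rho^nu_j^n\Pi^n)\Big)+\Pi^n=S\nabla u^n .
\]
Since $\rho^n\Pi^n$ and $\rho^nu^n_j\Pi^n$ are bounded in $L^2_{\rm loc}$, the first term tends to zero. Thus $\Pi^0=S\nabla u^0$, and $(v^0,u^0)$ solves the classical Navier-Stokes equations.\qed

\begin{thebibliography}{99}

\bibitem{FRE} H. Freist\"uhler, A Galilei invariant version of Yong's model, arXiv:2012.09059 (2020).

\bibitem{GKV} W. Golding, S. Krupa and A. Vasseur, Sharp $a$-contraction estimates for small extremal shocks, arXiv:2012.09261 (2020).

\bibitem{GD} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, {\it Arch. Ration. Mech. Anal.} {\bf 95} (1986), 325--344.

\bibitem{GH1} R. Guan and Y. Hu, Asymptotic stability of composite waves of two viscous shocks for relaxed compressible Navier-Stokes equations, arXiv:2408.17261 (2024).

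\bibitem{GH} R. Guan and Y. Hu, Asymptotic stability of planar viscous shock wave to three-dimensional relaxed compressible Navier-Stokes equations, arXiv:2511.07799 (2025).

\bibitem{HKL} S. Han, M.-J. Kang and H. Lee, The method of $a$-contraction with shifts used for long-time behavior toward viscous shock, arXiv:2410.12875 (2024).

\bibitem{HS} Y. Hu and R. Song, Time-asymptotic stability of composite waves of degenerate Oleinik shock and rarefaction for non-convex conservation laws with Cattaneo's law, arXiv:2601.12216 (2026).

\bibitem{HW} Y. Hu and Z. Wang, Linear stability of viscous shock wave for 1-d compressible Navier-Stokes equations with Maxwell's law, {\it Quart. Appl. Math.} {\bf 80} (2022), 221--235.

\bibitem{KV} M.-J. Kang and A. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier-Stokes system, {\it J. Eur. Math. Soc.} {\bf 23} (2021), 585--638.

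\bibitem{KVW1} M.-J. Kang, A. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier-Stokes equations, {\it Adv. Math.} {\bf 419} (2023), 108963.

\bibitem{KVW2} M.-J. Kang, A. Vasseur and Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier-Stokes-Fourier equations, arXiv:2306.05604 (2023).

\bibitem{KATO} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, {\it Arch. Ration. Mech. Anal.} {\bf 58} (1975), 181--205.

\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, $a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system, arXiv:2611.01258 (2026).

\bibitem{MAJDA} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Appl. Math. Sci. 53, Springer, New York, 1984.

\bibitem{MN} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, {\it Japan J. Appl. Math.} {\bf 2} (1985), 17--25.

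\bibitem{MAX} J. C. Maxwell, On the dynamical theory of gases, {\it Philos. Trans. Roy. Soc. London} {\bf 157} (1867), 49--88.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, {\it Hokkaido Math. J.} {\bf 14} (1985), 249--275.

\bibitem{WW} T. Wang and Y. Wang, Nonlinear stability of planar viscous shock wave to three-dimensional compressible Navier-Stokes equations, arXiv:2204.09428 (2022).

\bibitem{YONG} W.-A. Yong, Newtonian limit of Maxwell fluid flows, {\it Arch. Ration. Mech. Anal.} {\bf 214} (2014), 913--922.

\end{thebibliography}
\end{document}
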